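\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\NF}{NF}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmd}{\mathbin{\%}}
\newcommand{\quo}{\mathbin{/\!/}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{deftn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{Hensel Lifting in an Ideal and\\
Slope Factorization of $p$-Adic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Caruso, Roe and Vaccon introduced a Newton iteration which splits a
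polynomial over a complete discrete valuation field at a vertex of its
Newton polygon. They proved that it converges quadratically, with an
error bound that follows the polygon coefficient by coefficient. We give
a short proof of their theorem in its full form. After a rescaling, the
polynomials lying above the polygon make up an ideal, and a single
Hensel step carried out in this ideal gives all the estimates.
\end{abstract}

\section{Introduction}

Over a complete discrete valuation field, every vertex of the Newton
polygon of a polynomial $P$ splits $P$ into two factors, one for the
slopes on each side of the vertex. Computing this \emph{slope
factorization} is a basic step in factoring over local fields. Since the
factors can only be approximated, one needs to know how accurate each
computed coefficient is.

The classical method rescales $P$ so that a side of the polygon becomes
horizontal, and then applies quadratic Hensel lifting \cite{Zas},
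\cite[Section~15.4]{GG}; see \cite[Section~9.11]{Dor} for an
implementation. Quadratic lifting is also available for a single factor
\cite{GNP}, for augmented valuations \cite{PW} and for slope valuations
\cite{Wei}. These methods measure the error by one valuation. For a
slope valuation, this amounts to placing the error above a straight line.

Caruso, Roe and Vaccon \cite[Theorem~4.1]{CRV} obtained a finer estimate,
for an iteration that needs no rescaling: the error lies above a
translate of the \emph{whole} polygon of the factor. Their proof, the
only one we know of, uses a theorem on the Newton polygons of quotients
and remainders, seven identities between auxiliary sequences, three
weight functions and an induction on five statements.

\head{Main Results.}
We reprove that theorem, restated below as Theorem~\ref{theo:main}, by an
induction on two congruences. Once the side to the left of the vertex is
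horizontal, the integral polynomials lying above the polygon of the
factor form an ideal $J$, which contains every divisor used by the
iteration. The iteration then replaces $\eps$ by $\eps^2$ in
\[
P \equiv AB \pmod{\eps J}, \qquad VB \equiv 1 \pmod{(A,\eps)}.
\]
This holds for an arbitrary ideal $J$, over any commutative ring
(Proposition~\ref{prop:step}), so Newton polygons play no role in the
induction.

When $J$ is the unit ideal, Proposition~\ref{prop:step} is a variant of
the usual Hensel step \cite[Section~15.4]{GG}, and our computation is
modeled on that one. The rescaling is classical too; we use it in the
proof only, and the algorithm is unchanged. The ideal $J$ is the unit
ball of the weight $b_\varphi$ of \cite{CRV}, and the fact that it is an
ideal corresponds to \cite[Lemma~4.4\,c)]{CRV}. Our contribution is to
notice that this fact is all the Hensel step needs. No result of
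\cite{CRV} is used, and the existence of the factor is not assumed.

\head{Organization of the paper.}
Section~\ref{sec:division} contains the algebra: a lemma on Euclidean
division, followed by the Hensel step. In Section~\ref{sec:slope} we
state the theorem and deduce it from this step.

\head{Notations.}
The letter $K$ stands for a field which is complete for a discrete
valuation $\val : K \to \mathbb Z \cup \{+\infty\}$. We use the standard
fact that $\val$ extends uniquely to any finite extension of $K$, and
that this extension is complete \cite[Chapter~II, \S 2]{Ser}. The
quotient and the remainder of $F$ by $A$ are written $F \quo A$ and
$F \rmd A$. Polynomials of bounded degree converge when their
coefficients do.

The \emph{Newton function} $\NF(F)$ of $F = \sum f_k X^k$ is the greatest
convex function $[0,+\infty) \to \R \cup \{+\infty\}$ whose value at each
integer $k$ is at most $\val(f_k)$. Its epigraph is the \emph{Newton
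polygon} $\NP(F)$, whose extremal points have the form $(k, \val(f_k))$.
By definition, for any convex function $\psi$,
\begin{equation}
\label{eq:NF}
\NF(F) \geq \psi
\quad \Longleftrightarrow \quad
\val(f_k) \geq \psi(k) \text{ for all } k.
\end{equation}

\section{Euclidean division}
\label{sec:division}

In this section $W$ is a commutative ring, $J$ is an ideal of $W[X]$ and
$\eps$ is an element of $W$. All polynomials lie in $W[X]$, where
division by a monic polynomial has a unique quotient and remainder.

\subsection{Division in an ideal}

\begin{lem}
\label{lem:division}
Let $A \in J$ be monic. If $F \equiv AG \pmod{\eps J}$, then
$F \rmd A \in \eps J$ and $F \quo A \equiv G \pmod{\eps}$.
\end{lem}

\begin{proof}
Write $F = AG + \eps S$ with $S \in J$, and divide $S$ by $A$:
$S = QA + R$. Then $R = S - QA$ is in $J$, and
$F = A(G + \eps Q) + \eps R$ is the division of $F$ by $A$.
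\end{proof}

\subsection{A Hensel step}

We fix a polynomial $P \in W[X]$.

\begin{deftn}
A triple $(A,B,V)$ is an \emph{$\eps$-approximation} if $A$ is a monic
element of $J$ and
\[
P - AB \in \eps J, \qquad 1 - VB \in (A, \eps).
\]
\end{deftn}

\begin{prop}
\label{prop:step}
Let $(A,B,V)$ be an $\eps$-approximation, and put
\[
A' = A + (VP \rmd A), \qquad
B' = P \quo A', \qquad
V' = (2V - V^2 B') \rmd A'.
\]
Then $A' - A \in \eps J$ and $(A',B',V')$ is an $\eps^2$-approximation.
\end{prop}

\begin{proof}
Write $P = AB + \eps S$ with $S \in J$, and $1 - VB = UA + \eps T$. Let
$VS = QA + R$ be the division of $VS$ by $A$, so that $R \in J$. Since
$VP = (VB + \eps Q)A + \eps R$, we have
\[
A' = A + \eps R.
\]
Thus $A' - A \in \eps J$, and $A'$ is a monic element of $J$. With
$C = US + QB$, we compute
\[
S - BR = (1 - VB)S + QBA = CA + \eps TS = CA' + \eps (TS - CR),
\]
and therefore
\[
P = A'B + \eps (S - BR) = A'(B + \eps C) + \eps^2 (TS - CR).
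\]
As $S$ and $R$ are in $J$, the last term is in $\eps^2 J$.
Lemma~\ref{lem:division}, applied with $A'$ and $\eps^2$, now gives
$P - A'B' \in \eps^2 J$ and $B' \equiv B \pmod{\eps}$. It follows that
$1 - VB' \in (A,\eps) = (A',\eps)$. Finally
$1 - V'B' \equiv (1 - VB')^2 \pmod{A'}$, so
$1 - V'B' \in (A', \eps^2)$.
\end{proof}

\section{Slope factorization}
\label{sec:slope}

We come back to the field $K$ and to the iteration of \cite{CRV}.

\begin{theo}[Caruso, Roe, Vaccon]
\label{theo:main}
Let $P = \sum_{k=0}^n a_k X^k \in K[X]$ have degree $n$ and Newton
function $\varphi$, and let $(d, \val(a_d))$ be an extremal point of
$\NP(P)$. Put
\[
\kappa = \varphi(d+1) + \varphi(d-1) - 2 \varphi(d),
\]
where $\varphi(-1) = \varphi(n+1) = +\infty$. Starting from
$A_0 = \sum_{k=0}^d a_k X^k$ and $V_0 = 1$, define
\begin{align*}
A_{i+1} &= A_i + (V_i P \rmd A_i), \\
B_{i+1} &= P \quo A_{i+1}, \\
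V_{i+1} &= (2 V_i - V_i^2 B_{i+1}) \rmd A_{i+1}.
\end{align*}
Then $\kappa > 0$, and $(A_i)$ has a limit $A_\infty \in K[X]$ of degree
$d$, with leading coefficient $a_d$, such that:
\begin{enumerate}
\item[(i)] $\NF(A_\infty - A_i) \geq \varphi + 2^i \kappa$ on $[0,d-1]$
for all $i \geq 0$;
\item[(ii)] $\NF(A_\infty) = \varphi$ on $[0,d]$;
\item[(iii)] $A_\infty$ divides $P$.
\end{enumerate}
\end{theo}

\begin{proof}
Each step adds a polynomial of degree less than $d$ to $A_i$. Hence all
the $A_i$ have leading term $a_d X^d$, and so does their limit if it
exists.

If $d = n$, or if $a_k = 0$ for all $k < d$, then $\kappa = +\infty$ and
$A_0$ is $P$ or $a_d X^d$. In both cases $A_0$ divides $P$, so
$A_i = A_0$ for all $i$ and the theorem holds. Otherwise
$\varphi(d \pm 1)$ are finite. The slopes of $\varphi$ on the two sides
of $d$ are then $\lambda = \varphi(d) - \varphi(d-1)$ and
$\lambda + \kappa$, and $\kappa > 0$ because the point is extremal.

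\head{Rescaling.}
Since $\lambda$ is rational, some finite extension $L$ of $K$ contains an
element $c$ of valuation $-\lambda$. It is enough to prove the theorem
over $L$, because $K$ is closed in $L$ and divisibility does not depend
on the field. Put $u = a_d c^d$ and replace $P$ by $u^{-1} P(cX)$. By
uniqueness of Euclidean division, $A_i$, $B_i$ and $V_i$ become
$u^{-1} A_i(cX)$, $B_i(cX)$ and $V_i(cX)$. The same affine function
$\lambda x + \val(u)$ is subtracted from $\varphi$ and from the Newton
functions in (i) and (ii), so neither $\kappa$ nor the conclusions are
affected. We may thus assume that
\[
a_d = 1, \qquad \varphi(d-1) = \varphi(d) = 0, \qquad
\varphi(d+1) = \kappa.
\]
By convexity, $\varphi$ is nonnegative, is nonincreasing on $[0,d]$ and
is at least $\kappa$ on $[d+1, +\infty)$. In particular $P \in W[X]$,
where $W$ is the ring of integers of $L$.

\head{The induction.}
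Let
\[
J = \Big\{ \sum f_k X^k \in W[X] \; : \;
\val(f_k) \geq \varphi(k) \text{ for } 0 \leq k \leq d \Big\}.
\]
This $W$-module is stable under multiplication by $X$, because $\varphi$
is nonincreasing on $[0,d]$. It is therefore an ideal, and it contains
$A_0$ and $X^{d+1}$. Let $t$ be an element of least valuation among
$a_{d+1}, \ldots, a_n$. Then $\val(t) \geq \kappa$ and $P - A_0 \in tJ$,
so $(A_0, 1, 1)$ is a $t$-approximation. Set $B_0 = 1$ and
$\eps_i = t^{2^i}$. By Proposition~\ref{prop:step} and induction,
$(A_i, B_i, V_i)$ is an $\eps_i$-approximation and
$A_{i+1} - A_i \in \eps_i J$ for all $i \geq 0$.

\head{The limit.}
The ideals $\eps_i J$ decrease, and $\val(\eps_i) \geq 2^i \kappa$ tends
to infinity. Hence $(A_i)$ has a limit $A_\infty$. Since $\eps_i J$ is
defined by lower bounds on the valuations of the coefficients, it is
closed, and we get
\begin{equation}
\label{eq:error}
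A_\infty - A_i \in \eps_i J \qquad \text{for all } i \geq 0.
\end{equation}
So the $k$-th coefficient of $A_\infty - A_i$ has valuation at least
$\varphi(k) + 2^i \kappa$ for $k < d$, and it vanishes for $k \geq d$. By
\eqref{eq:NF}, this proves (i).

Taking $i = 0$, we see that for $k \leq d$ the $k$-th coefficient of
$A_\infty$ has valuation at least $\varphi(k)$, with equality when $k$ is
the abscissa of an extremal point of $\NP(P)$. The convex function
$\NF(A_\infty)$ is thus at least $\varphi$, and equals $\varphi$ at these
abscissas, the last of which is $d$. As $\varphi$ is infinite before the
first of them and affine between consecutive ones, (ii) follows.

Lastly, \eqref{eq:error} shows that $A_\infty \in J$ and that
$P \equiv A_i B_i \equiv A_\infty B_i \pmod{\eps_i J}$. By
Lemma~\ref{lem:division}, $P \rmd A_\infty$ lies in $\eps_i J$ for every
$i$. It is therefore zero, which is (iii).
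\end{proof}

\begin{rem}
The convexity of $\varphi$ is not needed for $J$ to be an ideal; only its
monotonicity is. In the definition of $J$, one may thus replace
$\varphi(k)$ by $\mu_k = \min_{j \leq k} \val(a_j)$, which is at least
$\varphi(k)$. The same proof then gives a slightly sharper bound: after
rescaling, the $k$-th coefficient of $A_\infty - A_i$ has valuation at
least $\mu_k + 2^i \val(t)$ for all $k < d$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{CRV}
X.~Caruso, D.~Roe and T.~Vaccon,
\emph{Division and slope factorization of $p$-adic polynomials},
Proceedings of ISSAC 2016, ACM, 159--166.
Statements are numbered as in arXiv:1602.01303.

\bibitem{Dor}
C.~Doris,
\emph{ExactpAdics: an exact representation of $p$-adic numbers},
arXiv:1805.09794.

\bibitem{GG}
J.~von zur Gathen and J.~Gerhard,
\emph{Modern Computer Algebra}, 3rd edition,
Cambridge University Press, 2013.

\bibitem{GNP}
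J.~Gu\`ardia, E.~Nart and S.~Pauli,
\emph{Single-factor lifting and factorization of polynomials over local
fields}, J.~Symbolic Comput. 47 (2012), 1318--1346.

\bibitem{PW}
A.~Poteaux and M.~Weimann,
\emph{Local polynomial factorisation: improving the Montes algorithm},
Proceedings of ISSAC 2022, ACM; arXiv:2607.02153.

\bibitem{Ser}
J.-P.~Serre,
\emph{Local Fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem{Wei}
M.~Weimann,
\emph{Improvements of convex-dense factorization of bivariate
polynomials}, arXiv:2501.06028.

\bibitem{Zas}
H.~Zassenhaus,
\emph{On Hensel factorization, I},
J.~Number Theory 1 (1969), 291--311.

\end{thebibliography}

\end{document}
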